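\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}

\title{On the absence of Ramanujan formulas for $1/\pi^5$ and $1/\pi^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ramanujan-like series, hypergeometric motives, Tate classes}
\subjclass[2020]{Primary 33C20; Secondary 11G25, 14F30}

\begin{abstract}
Hypergeometric series of Ramanujan's kind are known for $1/\pi^k$ when $k\le4$. Behind such a series one expects a Tate class in a hypergeometric motive of rank $2k+1$. We prove that for $k=5$ and $k=6$ there is no such class when the denominators of the parameters divide $24$ and the argument is rational, or more generally unramified at $5$. This is unconditional. Under Grothendieck's period conjecture it follows that these families contain no series for $1/\pi^5$ or $1/\pi^6$. The proof turns a Tate class into a rational function over $\overline{\mathbb F}_5$ with prescribed expansions at three points, and shows by hand that no such function exists.
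\end{abstract}

\maketitle

\section*{Some missing formulas}
Let $d=2k+1$ and let $\alpha_1,\dots,\alpha_d$ be rational numbers in $(0,1)$ with least common denominator $N$. As usual we suppose that multiplication modulo $1$ by any integer prime to $N$ permutes this list. A Ramanujan-like formula of degree $k$ is an identity
\begin{equation}\label{series}
\sum_{n=0}^\infty A_nP(n)z^n=\frac{c}{\pi^k},\qquad
A_n=\frac{(\alpha_1)_n\cdots(\alpha_d)_n}{n!^d},
\end{equation}
in which $z$, $c$ and the coefficients of the polynomial $P$ are algebraic, and $c\neq0$.

Ramanujan's formulas have degree $1$. Guillera \cite{G} proved formulas of degree $2$ by means of his WZ generators. Gourevich found one of degree $3$, and Cullen and Zhao found two of degree $4$. These three, shown in TABLE 1, were proved by Au \cite{Au}. The list in the survey \cite{CG} ends there.

The series \eqref{series} is a period of the variety
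\[
X_z:\qquad x_1\cdots x_d=z,\qquad y_i^N=1-x_i\neq0\quad(1\le i\le d).
\]
Let $\chi$ be the character by which $\mu_N^d$ acts on the form
\[
\omega=\prod_{i=1}^d y_i^{-N\alpha_i}\,\frac{dx_1}{x_1}\cdots\frac{dx_{d-1}}{x_{d-1}},
\]
and let $H_z$ be the $\chi$-part of $H^{2k}(X_z)$. By a \emph{Tate class} we mean a nonzero vector of the $5$-adic realization of $H_z(k)$ that is fixed by an open subgroup of the absolute Galois group. An algebraic cycle with nonzero component in $H_z$ gives one.

\begin{theorem}
Let $k=5$ or $k=6$ and $5\nmid N$. Let $z\neq0,1$ be an algebraic number such that $\Q(z)$ has an unramified prime $\mathfrak p$ over $5$. If $z$ is not integral at $\mathfrak p$, suppose that $N\mid24$. Then $H_z$ has no Tate class.
\end{theorem}

\begin{corollary}
Assume Grothendieck's period conjecture. Then there is no formula \eqref{series} with $|z|<1$ and with $k$, $N$, $z$ as in the Theorem.
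\end{corollary}

\textit{Observation 1}: Every convergent series in \cite{CG} has rational $z$ and $N\mid24$. The Theorem covers all data of this kind, with no bound on the height of $z$ or of $P$.

\textit{Observation 2}: The Theorem allows $|z|>1$. Divergent formulas of degrees $2$ and $4$, turned upside down, give fast series for $\zeta(3)$ and $\zeta(5)$ \cite{GR,Au,Sh}. A series of the same origin for $\zeta(7)$ would correspond to degree $6$, where the class is now seen to be missing.

\textit{Observation 3}: The Tate factor in the motives of Guillera's series was observed by Demb\'el\'e, Panchishkin, Voight and Zudilin \cite{DPVZ}. The $p$-adic side of \eqref{series} appears in Zudilin's supercongruences \cite{Z}, which for $k=1$ were linked to eigenvectors of Frobenius in \cite{CDLNS}. The Frobenius operator used below is a form of Dwork's \cite{D1,Ke}. Our point is to use it at a prime that does not exceed $k$. We do not settle $k\ge7$, nor parameters with $5$ in the denominator.

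\section*{The motive of a series}
Put
\[
\theta=z\frac d{dz},\qquad a(x)=\prod_{i=1}^d(x+\alpha_i),\qquad L=\theta^d-z\,a(\theta).
\]
We use the following facts \cite[Chapters 3, 5 and 8]{Ka}. For $z\neq0,1$ the space $H_z$ has dimension $d$, is pure of weight $2k$, and is dual to the $\bar\chi$-part. Its Gauss--Manin connection is generated by $\omega$ and is given by the irreducible operator $L$. The exponents of $L$ at $z=1$ are $0,1,\dots,d-2$ and $k-\frac12$.

Replacing each $\alpha_i$ by $1-\alpha_i$ gives a generator $\bar\omega$ of the $\bar\chi$-part, with the same operator $L$. Both forms are logarithmic, so $\theta^i\omega$ and $\theta^i\bar\omega$ lie in $\mathrm{Fil}^{2k-i}$ by Griffiths transversality. Hodge symmetry then forces all the Hodge numbers to be $1$. The map $h\mapsto\langle h,\bar\omega\rangle$ identifies horizontal sections with solutions of $L$. If $h(z_0)\in\mathrm{Fil}^k$, the corresponding solution has a zero of order at least $k$ at $z_0$.

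\begin{proof}[Proof of the Corollary from the Theorem]
The integral of $P(\theta)\omega$ over the torus $\gamma$ given by $|x_i|=|z|^{1/d}$ is $(2\pi i)^{2k}$ times the series. So \eqref{series} says that a period of $H_z(k)$ is a nonzero algebraic number.

By purity we may regard $H_z$ as a part of the cohomology of a smooth compactification. Let $\mathcal G$ be the ident0ity component of the motivic Galois group of $H_z(k)$, a reductive group. The period conjecture \cite{An} says that the period matrix is Zariski dense over $\overline\Q$ in a torsor under $\mathcal G$. Hence the matrix coefficient of $\mathcal G$ defined by $\gamma$ and $P(\theta)\omega$ is a nonzero constant. Thus $H_z(k)$ has a trivial subquotient, and so a vector fixed by $\mathcal G$. An open subgroup of the Galois group acts through $\mathcal G$, so we obtain a Tate class.
\end{proof}

\section*{A Frobenius operator}
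Let $K$ be the completed maximal unramified extension of $\Q_5$, with ring of integers $\OO$, Frobenius $\sigma$ and valuation $v$, where $v(5)=1$. For $0\le n\le4$ put
\[
M_n=\#\{i:\alpha_i<n/5\},\qquad e_n=k+1-M_n,\qquad
g(x)=\prod_{n=0}^4(x-n)^{-e_n}\in\mathbb F_5(x).
\]
The parameters are symmetric about $\frac12$, which is one of them. Therefore
\begin{equation}\label{es}
k+1=e_0\ge e_1\ge e_2\ge1,\qquad e_3=1-e_2,\qquad e_4=1-e_1 .
\end{equation}

\begin{lemma}\label{G}
For $0\le n\le4$ there are series $G_n\in\Z_5[[x]]$ such that $G_n(5m)=A_{5m+n}/A_m$ for all integers $m\ge0$. They satisfy $G_0(0)=1$ and
\begin{equation}\label{Gn}
G_n(x)=G_0(x)\prod_{i=0}^{n-1}\frac{a(x+i)}{(x+i+1)^d}
\equiv\lambda\,x^{k+1}(1-x^4)^{1/2}g(x+n)\pmod5,
\end{equation}
where $\lambda\in\mathbb F_5^\times$ does not depend on $n$.
\end{lemma}

\begin{proof}
For $\alpha\in\Z_5$ write $\alpha=5\alpha'-s$ with $\alpha'\in\Z_5$ and $0\le s\le4$. The map $\alpha\mapsto\alpha'$ permutes the parameters, and for them $s=\lfloor5\alpha'\rfloor$. Separating the multiples of $5$ in $(\alpha)_{5m}$, we see that
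\[
G_0(x)=\prod_{i=1}^d\frac{\Gamma_5(x+\alpha_i)\,\Gamma_5(1)}{\Gamma_5(\alpha_i)\,\Gamma_5(x+1)}\qquad(x\in5\Z_5)
\]
has the required values. The equality in \eqref{Gn} then defines $G_n$.

For a positive integer $\alpha$, the corresponding factor is $\prod(1+x/l)$, taken over $0<l<\alpha$ with $5\nmid l$. It reduces to $\prod_{n=1}^4(1-x/n)^{\alpha'-[n\le s]}$, where the bracket is $1$ or $0$. These products depend continuously on $\alpha$, coefficient by coefficient. So integrality and the formula for the reduction extend to $\alpha\in\Z_5$. Since $\sum\alpha_i'=d/2$, the total exponent of $1-x/n$ is $M_n-d/2=\frac12-e_n$. This proves the congruence for $G_0$.

Finally, $x+\alpha\equiv x-s$, and counting roots gives $g(x+1)/g(x)\equiv a(x)/(x+1)^d$. The other congruences follow.
\end{proof}

For a solution $f$ of $L$ we define
\begin{equation}\label{Phi}
(\Phi f)(z)=\sum_{n=0}^4z^n\,\bigl(G_n(5\theta)f\bigr)(z^5).
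\end{equation}
We have $(x+n)^dG_n(x)=a(x+n-1)G_{n-1}(x)$. We also have $a(5x+4)G_4(5x)=5^dG_0(5x+5)a(x)$, because this holds at the positive integers. These identities give $L\Phi f=0$.

Modulo $L$, the operator $\theta^m$ is a combination of $1,\dots,\theta^{d-1}$ whose coefficients are polynomials over $\Z_5$ of degree at most $m$ in $1/(1-z)$. So the matrix of $\Phi$ converges for $|1-z^5|>1/5$. At $z=0$, the operator $\Phi$ fixes $\sum A_nz^n$ and is triangular with eigenvalues $1,5,\dots,5^{2k}$. Thus $\Phi$ is an overconvergent Frobenius structure on $L$.

From now on $z_0\in K$ is the image of the argument under an embedding defined by $\mathfrak p$. We suppose that $H_{z_0}$ has a Tate class and look for a contradiction.

\begin{lemma}\label{eigen}
We have $v(z_0)\le0$, and $L$ has a solution $f\neq0$ with coefficients in $K$ such that
\begin{equation}\label{main}
\Phi f^\sigma=5^kf,\qquad \theta^if(z_0)=0\quad(0\le i<k).
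\end{equation}
This solution has the following shape.
\begin{itemize}
\item[(a)] If $z_0$ is a unit, then $f=f_0+f_1$ with $f_0$ analytic on the residue disc of $z_0$, and $\Phi f_0^\sigma=5^kf_0$. Here $f_1=0$ unless $z_0\equiv1$, in which case $f_1$ is a multiple of the solution of exponent $k-\frac12$.
\item[(b)] If $v(z_0)=-j<0$, then $f=\sum b_\beta z^{-\beta}$ converges for $|z|>1$. Each $\beta$ is a parameter plus a nonnegative integer, and the class of $j\beta$ modulo $1$ is the same for all nonzero terms.
\end{itemize}
\end{lemma}

\begin{proof}
The family $X_z$ has a proper log smooth model over $(\mathbb P^1_\OO,\{0,1,\infty\})$. To construct it, take the normalized closure of the graph of $x_1\cdots x_d$ in $(\mathbb P^1)^d\times\mathbb P^1$. Give it as boundary the toric divisors, the divisors $x_i=1$ and the fibre $z=1$. Blow up the section $x_1=\dots=x_d=1$ and pass to the tame cover defined by the $y_i$.

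We use the comparison theorem for such a family \cite{Fa,HK,Ts} in the following form. The de Rham cohomology has an overconvergent Frobenius structure $\varphi$. Fontaine's module $D_{\rm pst}$ of the \'etale cohomology at $z_0$ is the space of horizontal sections on the residue disc of $z_0$, where in the discs of $0,1,\infty$ one adjoins tame roots and the logarithm of the local parameter. Monodromy acts by differentiating with respect to the logarithm. Inertia acts through the values of the roots at $z_0$, and the filtration is obtained by evaluating at $z_0$.

The map $\varphi$ moves the $\chi$-part to a conjugate eigenspace. We compose it with a permutation of the variables that moves it back. This gives a Frobenius structure on $L$. An irreducible regular equation with rational $5$-integral exponents and singularities in distinct residue discs has only one, up to a scalar \cite{D2}. So ours is a multiple of $f\mapsto\Phi f^\sigma$. Its determinant has slope $dk$ by weak admissibility, as does that of $\Phi$, so the scalar is a unit.

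The vectors fixed by open subgroups form a Galois subrepresentation that is stable under the permutations. Its $D_{\rm pst}$ has slope $k$ and zero monodromy, and its only Hodge number is in degree $k$. Its $\chi$-part is therefore a line, which is stable under Frobenius and inertia. Since the residue field is algebraically closed, a suitable generator satisfies \eqref{main}.

This generator contains no logarithm. In the disc of $0$ it would be a multiple of $\sum A_nz^n$, which has slope $0$, and this is impossible. In the disc of $1$, the operator $\Phi$ commutes with the change of sign of $\sqrt{1-z}$, which gives (a). In the disc of $\infty$, stability under inertia gives (b).
\end{proof}

\section*{Reduction modulo five}
Suppose that $z_0$ is a unit. Write $z_0=\tau e^{5\eta}$, with $\tau$ a Teichm\"uller point and $\eta\in\OO$, and put $q=-\eta^\sigma$.

We first describe $f_1$ when $\tau=1$. With $y=\log z$, it is a multiple of
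\[
\sum_{m\ge0}c_m\frac{y^{k-1/2+m}}{(3/2)_{k-1+m}},\qquad c_0=1.
\]
The equation $e^{-y}\theta^df_1=a(\theta)f_1$ expresses $mc_m$ as a $\Z_5$-combination of the earlier coefficients, so $m!\,c_m\in\Z_5$. For $1\le n\le k$ put
\[
\phi_n=\sum_{m\ge0}c_m5^m\frac{(-q)^{n-1+m}}{(3/2)_{n-1+m}}.
\]
The numbers $5^{-n}\theta^{k-n}f_1(z_0)$ are proportional to the numbers $\sigma^{-1}(\phi_n)$. We claim that
\begin{equation}\label{phi}
\phi_1\equiv1\pmod5,\qquad \phi_n\in\frac{(-q)^{n-1}}{(3/2)_{n-1}}+q^n\OO\quad(n\le6).
\end{equation}
Indeed, with $l=n-1+m$ we have $v(m!\,(3/2)_l)\le v((2l+1)!)\le l/2$, which suffices if $n=1$ or $m\ge5$. For the other terms, use that $v((3/2)_l)$ is $0$ for $l\le1$, is $1$ for $2\le l\le6$, and is $2$ for $7\le l\le11$. Since $\phi_1\neq0$, \eqref{main} shows that $f_0\neq0$.

Now, for any $\tau$, let
\[
m_i=\theta^if_0(\tau),\qquad\nu_i=5^{i-k}m_i^\sigma .
\]
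The $m_i$ are bounded. Indeed, they are integral combinations of the numbers $\tau^nf_0^{(n)}(\tau)$, which tend to $0$. Multiplying $f$ by a power of $5$, we arrange that $\min v(\nu_i)=0$. The operators $G_n(5\theta)$ converge on functions analytic in a residue disc. So we may apply $\theta^i$ to $5^kf_0=\Phi f_0^\sigma$ and evaluate at $\tau$, obtaining
\begin{equation}\label{moments}
m_i=\sum_{n=0}^4\tau^n\sum_{l\ge0}\nu_l\,[x^l]\bigl((x+n)^iG_n(x)\bigr).
\end{equation}
Hence $m_i\in\OO$. It follows that $5\mid\nu_i$ for $i>k$. Also $5\mid m_i$ for $i<k$, because $\nu_i\in\OO$.

We use the same letters for elements of $\OO$ and for their residues. Put $u_n=\nu_{k-n}$ and define, over $\overline{\mathbb F}_5$,
\[
u(x)=\sum_{n=0}^ku_nx^n\neq0,\qquad r(x)=(1-x^4)^{1/2}u(x).
\]
The degree of a rational function will mean its order of growth at infinity.

\begin{lemma}\label{R}
There is a nonzero $R\in\overline{\mathbb F}_5(x)$, with no finite poles except $3$ and $4$, such that
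\[
R\equiv\tau^nr(x-n)\bmod(x-n)^{e_n}\quad(n=0,1,2),\qquad\ord_nR\ge e_n\quad(n=3,4).
\]
Moreover $\deg R\le2$, and $\deg R\le1$ if $u(0)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be the sum over $n$ of the principal parts at $x=n$ of $\tau^ng(x)r(x-n)$. By \eqref{es}, only $n=0,1,2$ contribute. By \eqref{Gn} and \eqref{moments}, the expansion of $\lambda Y$ at infinity is $\sum m_ix^{-i-1}$. So $\deg Y\le-k-1$, with strict inequality if $u(0)=0$. Since $\deg g=-k-3$, the function $R=Y/g$ has the stated properties. It is nonzero because $r\not\equiv0\bmod x^{k+1}$.
\end{proof}

The zero of order $k$ at $z_0$ restricts $u$ as follows.

\begin{lemma}\label{u}
{\rm(i)} If $q$ is a unit, then $x^3\mid u(x)$. If moreover $\tau\neq1$, then $x^4\mid u(x)$ and, when $k=6$,
\begin{equation}\label{rel}
2u_6-2qu_5+q^2u_4\equiv0\pmod 5.
\end{equation}
{\rm(ii)} If $5\mid q$, then $u(x)=u_0+u_1x$ and $(\tau-1)u_1\equiv0\pmod 5$.
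\end{lemma}

\begin{proof}
Put $\nu_i'=5^{i-k}(\theta^if_0(z_0))^\sigma$. Taylor's formula shows that $\theta^if_0(z_0)\in\OO$, so $\nu'_{k+i}\in5^i\OO$. By \eqref{main}, there is $b\in K$ with $\nu'_{k-n}=b\phi_n$ for $1\le n\le k$. If $\tau\neq1$, then $b=0$. Taylor's formula in the other direction gives
\[
u_n=\sum_{i\ge0}\nu'_{k+i}\frac{q^{n+i}}{(n+i)!}+b\sum_{l=1}^n\phi_l\frac{q^{n-l}}{(n-l)!}\qquad(0\le n\le k).
\]
In the first sum, the terms with $i\ge2$ are divisible by $5$. The term with $i=1$ is integral, and it is divisible by $5$ if $n\le3$. Since $u_1\in\OO$, we get $b\in\OO$. Part (ii) now follows from \eqref{phi}.

Let $q$ be a unit. Then $v(\phi_l)=-1$ for $3\le l\le k$. The integrality of $u_3$ gives $5\mid b$, and then that of $u_5$ gives $5\mid\nu_k'$. This proves the assertions on divisibility. If $b=0$, write $\nu'_k=5s_0$ and $\nu'_{k+1}=5s_1$. Then
\[
u_4\equiv-s_1q^5,\qquad u_5\equiv-s_0q^5-s_1q^6,\qquad u_6\equiv-s_0q^6-\tfrac12s_1q^7,
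\]
which gives \eqref{rel}.
\end{proof}

In the next two sections we work in characteristic $5$ and write $t=x^5-x$. This polynomial is invariant under $x\mapsto x+1$.

\section*{First group of arguments}
Here $z_0$ and $q$ are units. Put $n_i=e_i-3$, so that $-2\le n_2\le n_1\le k-2\le4$, and consider
\[
b(x)=\frac{(x-3)^{10}(x-4)^{10}}{t^3}\,R(x).
\]
By Lemmas \ref{R} and \ref{u}(i), we have $\deg b\le6$, and the orders of $b$ at $0,1,2,3,4$ are at least
\[
0,\qquad\min(0,n_1),\qquad\min(0,n_2),\qquad5-n_2,\qquad5-n_1.
\]
Therefore
\begin{equation}\label{count}
\max(0,n_1)+\max(0,n_2)\ge4.
\end{equation}
If $\tau\neq1$, then $b$ also vanishes at $0$ and at each $i\in\{1,2\}$ with $n_i\ge1$. The same count then forces $n_1=4$, $n_2\ge3$ and $k=6$.

At $0,1,2$ the fifth power $(x-3)^{10}(x-4)^{10}$ takes the values $-1,1,-1$. So, if $n_2\ge0$, the polynomial
\[
B(x)=b(x+1)+\tau b(x)
\]
has degree at most $6$ and is divisible by $x^{n_1}(x-1)^{n_2}(x-3)^{5-n_1}$.

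\emph{Case $n_2\ge2$.} Then $B=0$, so $\tau=-1$ and $b$ is periodic. As $b(3)=0$, it is a constant multiple of $t$. Hence $R$ is a nonzero multiple of $x^4$ modulo $x^7$. Since $\tau\neq1$ we have $k=6$, and thus $u_4\neq0$ and $u_5=u_6=0$. This contradicts \eqref{rel}.

In the remaining cases $\tau=1$.

\emph{Case $n_2=1$.} Now $n_1$ is $3$ or $4$, and $B$ is a nonzero multiple of $x^{n_1}(x-1)(x-3)^{5-n_1}$. We have $b(0)=-b(1)=b(2)$ and $b(3)=b(4)=0$, so $B(2)=B(4)$. This means $2^{n_1}=2$, which is false.

\emph{Case $n_2=-s$ with $0\le s\le2$.} Now $n_1=4$ and \eqref{count} is an equality. So $b$ is a constant multiple of $(x-4)(x-3)^{5+s}(x-2)^{-s}$. We still have $b(x+1)\equiv-b(x)\bmod x^4$, so $b'/b$ has the same value at $0$ and at $1$. These values are $1+s$ and $3+3s$, which are different.

\section*{Second group of arguments}
Here $z_0$ is a unit and $5\mid q$. Thus
\[
r(x)\equiv(u_0+u_1x)(1+2x^4)\bmod x^8,\qquad(\tau-1)u_1=0,\qquad(u_0,u_1)\neq(0,0).
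\]

We first exclude $e_1=e_2=3$. In this case the derivative of $T=R-u_0-u_1x$ has zeros of orders at least $3,2,2$ at $0,1,2$. It has poles of order at most $3$ at $3$ and $4$, and degree at most $1$. This determines $T'$ up to a constant factor, so it is a multiple of the derivative of
\[
T_1=\frac{(x-1)^3(x-2)^3}{(x+1)^2(x+2)^2}=\frac{(x^4-1)^3}{(x+1)^5(x+2)^5}.
\]
All poles have order less than $5$, so $T=\kappa T_1+\kappa'$, and in particular $T(1)=T(2)$. But $T(n)=(\tau^n-1)u_0-nu_1$ for $n=0,1,2$. We get $u_1=\tau(\tau-1)u_0$, hence $u_1=0$ and $\tau=1$. Then $T(0)=T(1)=0$, so $T=0$. This contradicts $T\equiv2u_0x^4\bmod x^5$.

In the other cases put $S=-tR-u_1x^2$, which has degree at most $7$. With $\xi=x-n$ we have
\begin{equation}\label{S}
S\equiv\tau^nu_0(\xi+\xi^5)+u_1(\xi^6-2n\xi-n^2)\pmod{\xi^{e_n+1}}\qquad(n=0,1,2).
\end{equation}
Consequently $\ord_nS''\ge e_n-1$ for all five $n$, and
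\[
S''=W(x)\,x^5\prod_{i=1,2}(x-i)^{e_i-1}(x+i)^{-e_i},
\]
where $W$ is a polynomial of degree at most $2$.

We claim that either $S''=0$, or
\begin{equation}\label{alt}
S'''=0,\qquad\deg S=7,\qquad e_1,e_2\in\{1,5,6\}.
\end{equation}
A second derivative has no exponent congruent to $3$ or $4$ modulo $5$ in any of its expansions, and this property survives multiplication by fifth powers. Suppose that $W\neq0$. The expansion at infinity gives $\deg W=2$, and so $\deg S=7$. Now look at the two points $\pm i$, ignoring fifth powers.
\begin{itemize}
\item If $e_i\equiv0,1$, one zero of $W$ is needed at these points, and no factor remains.
\item If $e_i\equiv2,4$, both zeros of $W$ are needed, and a linear factor remains.
\item If $e_i=3$, no zero is needed, and the factor $(x^2-i^2)^2$ remains.
\end{itemize}
If exactly one $e_i$ equals $3$, then $S''$ is a fifth power times a polynomial $(x-w)(x^2-i^2)^2$. This has a nonzero term in $x^3$, which is impossible. So neither equals $3$. Both are then congruent to $0$ or $1$, and $S''$ is a fifth power. This proves the claim.

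In either case we can write $S=B(x^5)+xC(x^5)+x^2E(x^5)$, with rational functions $B,C,E$ of degree at most $1$. Near $x=n$ this reads
\[
S=B_n(x^5)+\xi C_n(x^5)+\xi^2E(x^5),\qquad B_n=B+nC+n^2E,\quad C_n=C+2nE.
\]
For $n=0,1,2$ the three functions are regular at $n$, and \eqref{S} gives
\begin{equation}\label{BC}
\begin{aligned}
B_n(n)&=-n^2u_1,&\qquad B_n'(n)&=\tau^nu_0\quad\text{if }e_n\ge5,\\
C_n(n)&=\tau^nu_0-2nu_1,&C_n'(n)&=u_1\qquad\text{if }e_n\ge6.
\end{aligned}
\end{equation}

\emph{Suppose that \eqref{alt} holds.} Put $U=B+xC+x^2E+u_1x^2$. At $n=3,4$ the pole of $S$ has order at most $4$. So $B_n$ is regular there, and $C_n$ and $E$ have at most simple poles. Since $U=B_n+\xi C_n+\xi^2E+u_1x^2$, it is a polynomial, and its degree is exactly $3$. By \eqref{BC} it vanishes at $0,1,2$. If $e_2=1$, it would also vanish at $3$, because $tR$ does. Hence $e_2\ge5$, and \eqref{BC} gives $U'(n)=2\tau^nu_0$ for $n=0,1,2$. But the derivative of $x(x-1)(x-2)$ takes the values $2,-1,2$, which are not in geometric progression modulo $5$.

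\emph{Suppose that $S''=0$.} Then $E=0$. The finite poles of $B$ and $C$ are simple, and lie among the points $-i$ with $i\in\{1,2\}$ and $e_i\ge6$.

Let $h$ be any function with such poles and of degree at most $1$. Suppose that $h$ has a double zero at $0$ and that $h'(i)=0$ for these $i$. Then $h=0$. This is clear if $e_1<6$. If $e_1\ge6>e_2$, then $h=\kappa x^2/(x+1)$ and $h'(1)=3\kappa/4$. If $e_2\ge6$, then
\[
h=(\kappa x+\kappa')\frac{x^2}{(x+1)(x+2)}.
\]
The logarithmic derivative of the fraction is $0$ at $x=2$ and $2$ at $x=1$. Hence $\kappa=0$, and then $\kappa'=0$.

By \eqref{BC} this remark applies to $C-u_0-u_1x$. Evaluating at $1$ gives $3u_1=(\tau-1)u_0$, so $u_1=0$ and $\tau=1$. The remark then applies to $B-u_0x$. We conclude that $0=B_1(1)=2u_0$, a contradiction.

\section*{Third group of arguments}
Here $v(z_0)=-j<0$ and $N\mid24$. An \emph{exponent} will be a number $\beta$ with $b_\beta\neq0$ in Lemma \ref{eigen}(b). Write it uniquely as $\beta=5\gamma-n$, with $\gamma\in\Z_5$ and $0\le n\le4$, and call $n$ its \emph{type}. By \eqref{Phi} and \eqref{main} we have $5^kb_\beta=G_n(-5\gamma)b_\gamma^\sigma$. So $\gamma$ and $5\beta$ are exponents too. With $w(\beta)=v(b_\beta)+j\beta$, formula \eqref{Gn} gives
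\begin{equation}\label{w}
w(\beta)=w(\gamma)+j(\beta-\gamma)-k+\sum_{\alpha_i<n/5}\bigl(1+v(\alpha_i-\gamma)\bigr).
\end{equation}

We first find the possible exponents. Iterating $\beta\mapsto\gamma$ leads into $(0,1)$, where the exponents are parameters. There the map exchanges the two digits of $24\beta$ in base $5$. Let $\rho(\beta)=\#\{i:\alpha_i<\beta\}$, and write $24\gamma=5n+n'$. The sum in \eqref{w} counts the parameters with first digit less than $n$, and counts once more those among them with second digit $n'$. Adding \eqref{w} for $\beta$ and for $\gamma$, and using that the exchange of digits permutes the parameters, we get
\[
\rho(\beta)+\rho(\gamma)=2k.
\]
On the other hand $\rho(\beta)+\rho(1-\beta)=d-\mu$, where $\mu$ is the multiplicity of $\beta$. So $\rho(\gamma)=\rho(1-\beta)+\mu-1$. This is possible only if $\gamma=1-\beta$ and $\mu=1$, and then $6\beta=5-n$.

Thus the fractional parts of the exponents form a symmetric subset of $\{\frac16,\frac13,\frac12,\frac23,\frac56\}$, consisting of simple parameters. Let $J$ be the least common denominator of their differences. Then $J\in\{1,3,6\}$, and $J\mid j$ by Lemma \ref{eigen}(b). If $J=3$, then $M_2\ge1$. If $J=6$, then $\frac13$ and at least one of $\frac16,\frac12$ are simple parameters, so $M_2\ge2$.

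Dividing $f$ by its largest term at $z_0$, we shift $w$ so that $\min w=0$. In the variable $X=(z/z_0)^{-1/J}$, the solution is then a power of $X$ times
\[
(X-1)^kh(X),
\]
where $h$ has coefficients in $\OO$ tending to $0$, and $h\not\equiv0\bmod5$. Let $\beta_-$ and $\beta_+$ be the least and the greatest exponents with $w=0$. Then $J(\beta_+-\beta_-)\ge k$. From \eqref{w} we have, for an exponent $\beta$ of type $n$,
\begin{equation}\label{ineq}
w(\beta)\ge k-4j\beta,\qquad 4j\beta\le jn+5\bigl(k-M_n+w(\beta)\bigr).
\end{equation}
Since $M_4\ge M_3\ge k+1$, the second inequality shows that
\begin{equation}\label{types}
n\ge3\ \text{ and }\ w(\beta)\le1\quad\Longrightarrow\quad(\beta,n)=(\tfrac13,3)\ \text{ or }\ (\tfrac16,4).
\end{equation}
As $\beta_+\ge1$, its type $n$ is at most $2$, and \eqref{ineq} gives
\begin{equation}\label{span}
\frac kJ\le\beta_+-\beta_-\le\frac kj+\frac{jn-5M_n}{4j}.
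\end{equation}
If $j\ge2J$, then $k/J-k/j>\frac12$ unless $(J,j)=(6,12)$. In that case $k/J-k/j\ge\frac5{12}$, while the last fraction in \eqref{span} is at most $\frac7{24}$. So $j=J$.

Now \eqref{span} forces $J(\beta_+-\beta_-)=k$, except possibly when $J=6$ and $n=1$, where this number could be $k+1$. In that event \eqref{ineq} gives $6\beta_-\ge2$ and $24\beta_+\le5k+6$. Hence $k=6$, $6\beta_-=2$ and $6\beta_+=9$. The reduction of $f$ is then $X^2(X^5-1)$ times a quadratic with nonzero constant term, so $w(\frac76)=0$. This contradicts \eqref{types}, since $\frac76$ has type $3$. Therefore $h$ is a monomial modulo $5$.

Modulo $X^5-1$ we have
\begin{align*}
(X-1)^5&\equiv-5(X^4-2X^3+2X^2-X),\\
(X-1)^6&\equiv-5(1+X-3X^2+4X^3-3X^4).
\end{align*}
So the terms of $f$ of any given type have a sum of coefficients that is nonzero modulo $25$. The only exception is the type of $\beta_+$ when $k=5$. In particular, some exponent of type $4$ has $w\le1$. By \eqref{types} it is $\frac16$, and the first inequality in \eqref{ineq} gives $j=6$ and $k=5$.

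Then $6\beta_-\ge2$, so $6\beta_+\ge7$. Since $\frac76$ has type $3$, in fact $6\beta_+\ge8$. But \eqref{ineq} gives $24\beta_+\le25+6n-5M_n\le31$. This contradiction completes the proof of the Theorem. \qed

\section*{The neighbouring degrees}
Zhao's formula provides a check on the method. Lemma \ref{R} does not use $k\ge5$, but for $k=4$ there is no coefficient $u_5$ to force $5\mid\nu_k'$. Up to a constant factor, the prediction is
\[
R\equiv(1+2x^4)\Bigl(\sum_{i=0}^4\frac{(qx)^i}{i!}-\frac{m_5}{m_4}\,q^5x^4\Bigr)\pmod{x^5}.
\]
Take the data in the last row of TABLE 1, put $h=P(-x)/(x^9g)$, and let $R=\sum_{i=0}^43^ih(x-i)$. The expansion of $gR$ at infinity gives $m_5/m_4=-2$. At $0$ the poles cancel and $R=1+4x+3x^2+4x^3+4x^4+\cdots$, as predicted.

For $k=7$ the congruences of Lemma \ref{R} can be solved with $x^3\mid u$. An example is $\tau=1$, $(e_0,e_1,e_2)=(8,8,3)$ and $R=t^3/((x-3)^5(x-4)^{10})$. So the argument given here does not decide whether $4$ is the largest possible degree.

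\section*{Table 1}
\begin{center}\small
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|c|}
\hline
formula & $(e_0,e_1,e_2)$ & $(\tau,q)\bmod5$\\ \hline
$\sum\frac{(\frac12)_n^7}{n!^7}\,\frac{168n^3+76n^2+14n+1}{64^n}=\frac{32}{\pi^3}$ & $(4,4,4)$ & $(4,2)$\\ \hline
$\sum\frac{(\frac12)_n^7(\frac14)_n(\frac34)_n}{n!^9}\,\frac{43680n^4+20632n^3+4340n^2+466n+21}{2^{12n}}=\frac{2048}{\pi^4}$ & $(5,5,4)$ & $(1,4)$\\ \hline
$\sum\frac{(\frac12)_n^5(\frac14)_n(\frac34)_n(\frac13)_n(\frac23)_n}{n!^9}\,\frac{4528n^4+3180n^3+972n^2+147n+9}{(-256/27)^n}=\frac{768}{\pi^4}$ & $(5,5,3)$ & $(3,4)$\\ \hline
\end{tabular}
\end{center}

\end{document}
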